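\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\size}[1]{\left \vert #1 \right \vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The odd cycle game on vertex-transitive and dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $(1:b)$ \emph{odd cycle game} on a graph $G$, Maker and Breaker take turns claiming one edge and $b$ edges, respectively, and Maker wins if her edges contain an odd cycle. A question going back to Duffus, {\L}uczak, and R\"odl asks whether Maker wins as soon as the chromatic number $\chi(G)$ exceeds a function of $b$ alone.

We answer this question for vertex-transitive graphs, with the optimal order of growth in $b$: Maker wins whenever
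$$\chi(G) > 2080\,b.$$
We also prove that Maker wins on every connected non-bipartite graph whose effective resistances are all at most $1/(520b)$. It follows that on a graph with $n$ vertices, minimum degree at least $\delta n$, and chromatic number greater than $12/\delta$, she wins for all $b \le \delta^2 n/150000$. This removes a factor of $\log^2 n$ from a theorem of Ferber et al.\ and determines the order of the threshold bias on such graphs. The question for arbitrary graphs is not resolved here.
\end{abstract}

\maketitle

\section{Introduction}

Biased Maker-Breaker games were introduced by Chv\'atal and Erd\H{o}s~\cite{CE}, and have since been linked to Ramsey theory, random graphs, and hypergraph colouring; the book~\cite{HKSS} gives an overview. In the $(1:b)$ game on a finite set $X$, called the \emph{board}, two players alternately claim unclaimed elements of $X$ until none are left. Maker claims one element per turn and Breaker claims up to $b$, where the positive integer $b$ is the \emph{bias}. (Extra elements never hurt Breaker, so it makes no difference to the games below whether he must take exactly $b$.) Maker starts unless we say otherwise.

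In the \emph{odd cycle game} on a graph $G$, the board is $E(G)$, and Maker wins if her edges contain an odd cycle. If she has a winning strategy on a subgraph of $G$, then she has one on $G$. The \emph{threshold bias} of $G$ is the least $b$ for which Breaker wins. Bednarska and Pikhurko~\cite{BP05} proved that on $K_n$ Breaker can prevent all cycles when $b \ge \lceil n/2 \rceil - 1$. They also showed~\cite{BP08} that the threshold bias of the odd cycle game on $K_n$ is linear in $n$, and their constant was later improved in~\cite{CMPSS}.

Much less is known about other graphs. Duffus, {\L}uczak, and R\"odl~\cite{DLR} asked whether a sufficiently large chromatic number guarantees Maker an odd cycle when the players claim vertices and $b=2$. We consider the edge version of their question, which was taken up in~\cite{AHK,FGK}:
\begin{quote}
\emph{Is there, for each $b$, an integer $k$ such that Maker wins the $(1:b)$ odd cycle game on every graph $G$ with $\chi(G) \ge k$?}
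\end{quote}
For $b=1$ the answer is yes, by strategy stealing. For fixed $b \ge 2$, Alon, Hefetz, and Krivelevich~\cite{AHK} proved that a chromatic number of order $\log n$ suffices on $n$-vertex graphs, and that Maker also wins if the chromatic number is large in a suitably robust sense. Ferber, Glebov, Krivelevich, Liu, Palmer, Valla, and Vizer~\cite{FGK} treated dense graphs. They showed that for fixed $\delta>0$ and large $n$, if $G$ has minimum degree at least $\delta n$ and $\chi(G) > 32/\delta$, then Maker wins for
\begin{equation}\label{eq:old}
b \le \frac{\delta^2 n}{6400 (\log_2 n)^2}.
\end{equation}
In their strategy Maker builds a connected spanning subgraph of a highly connected part of $G$. Some logarithmic loss is unavoidable with this approach, since even on $K_n$ a bias of order $n/\log n$ lets Breaker isolate a vertex~\cite{CE}. The strategy we give does not try to connect every vertex, and its guarantee does not depend on the size of the board.

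All graphs in this paper are finite and simple. A \emph{proper $2$-colouring} is a function from the vertices to $\{-1,1\}$ that gives opposite values to the ends of each edge. We use a few basic facts about electrical networks, which may be found in~\cite[Chapter~2]{LP}.

\subsection{Main results}

Our two theorems are proved in Sections~\ref{transitive} and~\ref{dense}, respectively. The first answers the question above for vertex-transitive graphs, and in particular for all Cayley graphs of finite groups.

\begin{theorem}\label{main1}
If $G$ is a vertex-transitive graph with $\chi(G) > 2080\,b$, then Maker wins the $(1:b)$ odd cycle game on $G$, even if Breaker starts.
\end{theorem}

The bound is best possible up to the constant, since Breaker wins on $K_{2b+2}$ by~\cite{BP05}. The proof assigns to each vertex a number that we call its \emph{odd conductance}, and has two halves, both valid for arbitrary graphs. We show that Maker wins if every vertex has odd conductance at least $130b$ (Corollary~\ref{uniform}), and that the vertices of smaller odd conductance induce a graph with chromatic number at most $2080b$ (Theorem~\ref{colouring}). The same argument applies to walk-regular graphs and to graphs with a bounded number of vertex orbits (Corollary~\ref{extensions}).

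Our second result removes the logarithms from~(\ref{eq:old}).

\begin{theorem}\label{main2}
Let $\delta > 0$, and let $G$ be an $n$-vertex graph with minimum degree at least $\delta n$ and $\chi(G) > 12/\delta$. Maker wins the $(1:b)$ odd cycle game on $G$ whenever
$$
b \le \frac{\delta^2 n}{150000}.
$$
\end{theorem}

By~\cite{BP05}, no $n$-vertex graph has threshold bias greater than $\lceil n/2 \rceil$. Thus, for fixed $\delta$, every graph in Theorem~\ref{main2} has threshold bias $\Theta(n)$. The hypothesis on $\chi(G)$ also has the right order. To see this, take $t \ge 3$ disjoint copies of $K_{d,d}$, and place a clique on a set consisting of one vertex from each copy. Here $\delta = 1/(2t)$ and $\chi(G) = t$, but all odd cycles lie in the clique, so the threshold bias does not grow with $n$. We derive Theorem~\ref{main2} from a general criterion in terms of effective resistance (Theorem~\ref{resistance}).

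\section{Vertex-Transitive Graphs}\label{transitive}

This section is devoted to Theorem~\ref{main1}. Symmetry enters only at the last step, so until then $G = (V,E)$ is an arbitrary graph.

We start with a winning criterion for general boards. The criterion of Erd\H{o}s and Selfridge~\cite{ES} and Beck~\cite{Beck} allows a player to meet every member of a small family of large sets. In the following variant, each set $F_i$ comes with a second set $A_i$, and Maker has to meet $F_i$ only if she uses all of $A_i$. The point is that every element of $A_i$ earns a discount of $1/b$.

\begin{lemma}\label{pairs}
Let $(A_i,F_i)$, $i \in I$, be a finite family of pairs of subsets of a finite set $X$, with $A_i \cap F_i = \emptyset$ for all $i$. Suppose that
$$
\sum_{i \in I} b^{-\size{A_i}} \left( 1 + \frac{1}{4b} \right)^{-\size{F_i}} < \frac34.
$$
In the $(1:b)$ game on $X$, regardless of who starts, Maker can ensure that her elements include a set $M$ with the following property: for every $i \in I$ with $A_i \subseteq M$, we have that $F_i \cap M \neq \emptyset$.
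\end{lemma}

\begin{proof}
Let $\mu = 1 + 1/(4b)$, and note that $\mu^b \le e^{1/4} < 4/3$. Maker maintains two disjoint sets, both initially empty: a set $M$ of \emph{kept} elements, all of which she has claimed, and a set $B$ of \emph{rejected} elements, which contains all of Breaker's elements. The remaining elements are \emph{live}. Live elements will always be unclaimed. Rejecting an element is only bookkeeping, and does not cost a move.

Define the \emph{weight} of $i \in I$ by
$$
w_i = \begin{cases}
b^{-\size{A_i \setminus M}} \mu^{-\size{F_i \setminus B}} & \text{ if } A_i \cap B = \emptyset \text{ and } F_i \cap M = \emptyset,\\
0 & \text{ otherwise,}
\end{cases}
$$
and let $W = \sum_i w_i$. For a live element $x$, let
$$
a(x) = \sum_{i \,:\, x \in A_i} w_i \qquad \text{ and } \qquad \phi(x) = \sum_{i \,:\, x \in F_i} w_i.
$$
Rejecting $x$ changes $W$ by $\phi(x)/(4b) - a(x)$, while keeping $x$ changes $W$ by $(b-1)a(x) - \phi(x)$.

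Maker plays as follows. At the start of her turn, as long as some live element $x$ satisfies $a(x) \ge \phi(x)/(4b)$, she rejects one such element and updates the weights. This does not increase $W$. If no live element remains, then she leaves $M$ and $B$ unchanged and plays arbitrarily for the rest of the game. Otherwise, she claims and keeps a live element $x$ that maximizes $\phi(x)$. Denote this maximum by $\Phi$.

Since $x$ was not rejected, we have that $(b-1)a(x) \le \Phi/4$. Hence, keeping $x$ decreases $W$ by at least $3\Phi/4$. The only weights that grow are those with $x \in A_i$, and they grow by at most $\Phi/4$ in total. After Maker's move, every live element $y$ therefore satisfies $\phi(y) \le 5\Phi/4$.

Now Breaker moves. Let $Y$ be the set of live elements that he claims; Maker rejects all of them. Since $\size{Y} \le b$, convexity shows that each weight $w_i$ is multiplied by at most
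$$
\mu^{\size{F_i \cap Y}} \le 1 + \frac{\size{F_i \cap Y}}{b} \left( \mu^b - 1 \right) \le 1 + \frac{\size{F_i \cap Y}}{3b}.
$$
Thus, $W$ increases by at most
$$
\frac{1}{3b} \sum_{y \in Y} \phi(y) \le \frac{5\Phi}{12} \le \frac{3\Phi}{4}.
$$

It follows that $W$ never exceeds its value at the start of Maker's first turn. That value is less than 1, since initially $W < 3/4$ and an opening move by Breaker multiplies $W$ by at most $\mu^b < 4/3$. At the end of the game no element is live, so $B = X \setminus M$. An index $i$ with $A_i \subseteq M$ and $F_i \cap M = \emptyset$ would then have weight 1, and so there is no such index.
\end{proof}

We next introduce the parameter that links the game to colourings. For $f : V \to \R$, let
$$
Q(f) = Q_G(f) = \sum_{uv \in E} (f(u) + f(v))^2;
$$
this is the quadratic form of the signless Laplacian of $G$. The \emph{odd conductance} of a vertex $v$ is
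$$
c(v) = \min \{ Q(f) : f(v) = 1 \}.
$$
The minimum exists, as does the minimum of any nonnegative quadratic polynomial on an affine space. Note that $c(v) = 0$ exactly when the component containing $v$ is bipartite. By scaling, for all $f$ and $v$ we have that
\begin{equation}\label{eq:scaling}
Q(f) \ge c(v) f(v)^2.
\end{equation}

A \emph{signing} is a function $\tau : S \to \{-1,1\}$, where $S = \dom(\tau)$ is a subset of $V$. For each signing $\tau$, fix a function $h_\tau : V \to \R$ that minimizes $Q$ among all extensions of $\tau$, and let $q(\tau) = Q(h_\tau)$. Set $\sigma_\tau(v) = 1$ if $h_\tau(v) \ge 0$, and $\sigma_\tau(v) = -1$ otherwise, so that $\sigma_\tau$ also extends $\tau$. Let
$$
E_\tau = \{ uv \in E : \sigma_\tau(u) = \sigma_\tau(v) \}.
$$
Finally, for $v \notin \dom(\tau)$, let $\tau^v$ be the signing obtained from $\tau$ by giving $v$ the value $-\sigma_\tau(v)$.

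We think of $\sigma_\tau$ as a guess at an unknown 2-colouring of which only the part $\tau$ has been revealed, and of $\tau^v$ as what we know after learning that the guess was wrong at $v$. Guessing by interpolation with least energy is a standard method for the online prediction of graph labellings, and the next lemma is the usual argument for bounding the number of wrong guesses; see Herbster, Pontil, and Wainer~\cite{HPW} and Herbster and Lever~\cite{HL}. Call a signing $\tau_0$ \emph{$K$-rigid} if
\begin{enumerate}
\item $q(\tau_0) \ge K$, and
\item $Q(g) \ge K g(v)^2$ for every vertex $v$ and every $g : V \to \R$ that vanishes on $\dom(\tau_0)$.
\end{enumerate}

\begin{lemma}\label{mistakes}
Let $\tau_0$ be a $K$-rigid signing. For $1 \le i \le t$, let $v_i \notin \dom(\tau_{i-1})$ and $\tau_i = \tau_{i-1}^{v_i}$. Then $\size{E_{\tau_t}} \ge K(t+1)/4$.
\end{lemma}

\begin{proof}
Fix $i$, let $h = h_{\tau_{i-1}}$, and let $g = h_{\tau_i} - h$. The function $g$ vanishes on $\dom(\tau_{i-1})$, so $h + sg$ extends $\tau_{i-1}$ for every real $s$. Hence, the quadratic polynomial $s \mapsto Q(h+sg)$ is minimized at $s=0$. Its linear term must vanish, which gives
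$$
q(\tau_i) = Q(h+g) = q(\tau_{i-1}) + Q(g).
$$
If $h(v_i) \ge 0$, then $h_{\tau_i}(v_i) = -1$, and if $h(v_i) < 0$, then $h_{\tau_i}(v_i) = 1$. In both cases $\size{g(v_i)} \ge 1$, so $Q(g) \ge K$ by property (2). Together with property (1), this yields $q(\tau_t) \ge K(t+1)$. Since $\sigma_{\tau_t}$ extends $\tau_t$, we conclude that $4\size{E_{\tau_t}} = Q(\sigma_{\tau_t}) \ge q(\tau_t) \ge K(t+1)$.
\end{proof}

Suppose that Maker's graph is bipartite, and that we try to guess its 2-colouring. Any edge of hers in $E_\tau$ exposes a wrong guess at one of its two ends. After some number $t$ of corrections, we must reach a set $E_\tau$ that she has missed entirely. This set is determined by at most $t$ of her edges and $t$ binary choices, yet by Lemma~\ref{mistakes} it has more than $Kt/4$ elements. Her edges thus serve as a fingerprint, much as in the method of Kleitman and Winston~\cite{KW}, and Lemma~\ref{pairs} is designed to exploit this.

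\begin{theorem}\label{rigid}
Let $\tau_0$ be a $130b$-rigid signing of $G$. In the $(1:b)$ game on $E$, regardless of who starts, Maker can ensure that her edges include a set $M$ such that $\tau_0$ does not extend to a proper $2$-colouring of $(V,M)$.
\end{theorem}

\begin{proof}
Fix a linear order on $E$. A \emph{record} of length $t \ge 0$ is a sequence
$$\rho = (e_1,v_1,\ldots,e_t,v_t),$$
with associated signings $\tau_1, \ldots, \tau_t$, such that for $1 \le i \le t$ the edge $e_i$ belongs to $E_{\tau_{i-1}}$, the vertex $v_i$ is an end of $e_i$ outside $\dom(\tau_{i-1})$, and $\tau_i = \tau_{i-1}^{v_i}$. The $v_i$ are distinct, so there are finitely many records. Define
\begin{align*}
A_\rho &= \{e_1, \ldots, e_t\},\\
P_\rho &= \bigcup_{i=1}^t \{ e \in E_{\tau_{i-1}} : e \text{ precedes } e_i \},\\
F_\rho &= P_\rho \cup E_{\tau_t}.
\end{align*}
Let $I_t$ be the set of records $\rho$ of length $t$ with $A_\rho \cap F_\rho = \emptyset$. We claim that the pairs $(A_\rho, F_\rho)$, for $\rho \in \bigcup_t I_t$, satisfy the hypothesis of Lemma~\ref{pairs}.

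Say that a set $Z \subseteq E$ \emph{fits} a record $\rho$ if $A_\rho \subseteq Z$ and $P_\rho \cap Z = \emptyset$. Equivalently, each $e_i$ is the first edge of $Z \cap E_{\tau_{i-1}}$. In this case $e_i$ is determined by $Z$ and $v_1, \ldots, v_{i-1}$, and there are at most two choices for $v_i$. Hence, a given set $Z$ fits at most $2^t$ records of length $t$. Let $p = 1/(10b)$, and form $Z$ by including each edge independently with probability $p$. The expected number of records in $I_t$ that $Z$ fits is
\begin{equation}\label{eq:records}
\sum_{\rho \in I_t} p^{\size{A_\rho}} (1-p)^{\size{P_\rho}} \le 2^t.
\end{equation}

Now fix $\rho \in I_t$. Since $\size{A_\rho} \le t$, we have that $b^{-\size{A_\rho}} \le 10^t p^{\size{A_\rho}}$. We also have that $2\size{F_\rho} \ge \size{P_\rho} + \size{E_{\tau_t}}$ and
$$
\left( 1 + \frac{1}{4b} \right)^{-1} = 1 - \frac{1}{4b+1} \le 1 - \frac{1}{5b} \le (1-p)^2.
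$$
Moreover, Lemma~\ref{mistakes} gives $p\size{E_{\tau_t}} \ge 13(t+1)/4$. As $e^{13/4} > 25$, it follows that
$$
\left( 1 + \frac{1}{4b} \right)^{-\size{F_\rho}} \le (1-p)^{\size{P_\rho}} e^{-p \size{E_{\tau_t}}} \le (1-p)^{\size{P_\rho}} \, 25^{-(t+1)}.
$$
Combining these estimates with~(\ref{eq:records}), we obtain that
$$
\sum_{t \ge 0} \sum_{\rho \in I_t} b^{-\size{A_\rho}} \left( 1 + \frac{1}{4b} \right)^{-\size{F_\rho}} \le \sum_{t \ge 0} \frac{20^t}{25^{t+1}} = \frac15,
$$
which proves the claim.

Let $M$ be the set that Maker obtains from Lemma~\ref{pairs}, and suppose that some proper 2-colouring $\sigma$ of $(V,M)$ extends $\tau_0$. Consider the records that $M$ fits and whose last signing is extended by $\sigma$. The record of length 0 is one of them. Let $\rho$ be a longest one, and let $\tau_t$ be its last signing.

If $M \cap E_{\tau_t} = \emptyset$, then $A_\rho \subseteq M$ and $F_\rho \cap M = \emptyset$. In particular $\rho \in I_t$, and we have contradicted the choice of $M$. Otherwise, let $e$ be the first edge of $M \cap E_{\tau_t}$. The ends of $e$ have equal values under $\sigma_{\tau_t}$ and opposite values under $\sigma$, so one end $v$ satisfies $\sigma(v) = -\sigma_{\tau_t}(v)$. Since $\sigma$ and $\sigma_{\tau_t}$ both extend $\tau_t$, we have that $v \notin \dom(\tau_t)$. Appending $e$ and $v$ to $\rho$ now gives a longer record that $M$ fits, and $\sigma$ extends its last signing $\tau_t^v$. This contradicts the choice of $\rho$.
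\end{proof}

\begin{corollary}\label{uniform}
If $c(v) \ge 130b$ for every vertex $v$ of $G$, then Maker wins the $(1:b)$ odd cycle game on $G$, even if Breaker starts.
\end{corollary}

\begin{proof}
Let $\tau_0$ give the value 1 to a single vertex. By~(\ref{eq:scaling}), this signing is $130b$-rigid. It extends to a proper 2-colouring of every bipartite graph on $V$, so the graph $(V,M)$ from Theorem~\ref{rigid} is not bipartite.
\end{proof}

A uniform lower bound on conductances plays a similar role in percolation, where Easo, Severo, and Tassion~\cite{EST} use it to bound the number of minimal cutsets.

We turn to the second half of the proof, which converts small odd conductance into a colouring. We place the vertices on the unit sphere in $\R^3$, with adjacent vertices as far apart as possible, and examine the second derivative at the optimum. Summing the second variation over projections of the coordinate directions is a classical device for harmonic maps into spheres; see Leung~\cite{Leung} and Schoen and Uhlenbeck~\cite{SU}. It has also been used on graphs in the study of synchronization~\cite{MTG,MB}. The next lemma is a discrete form of the stability inequality in~\cite{SU}.

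\begin{lemma}\label{stability}
There are unit vectors $x_v \in \R^3$, for $v \in V$, such that every $f : V \to \R$ satisfies
$$
\sum_{uv \in E} \left( 1 + \ip{x_u}{x_v} \right)^2 \left( f(u)^2 + f(v)^2 \right) \le 2 Q(f).
$$
\end{lemma}

\begin{proof}
By compactness, we may choose unit vectors that minimize $\sum_{uv \in E} \ip{x_u}{x_v}$. Write $\gamma_{uv} = \ip{x_u}{x_v}$. Given vectors $y_v \in \R^3$ with $\ip{x_v}{y_v} = 0$, consider the unit vectors
$$
x_v(s) = \frac{x_v + s y_v}{\sqrt{1 + s^2 \|y_v\|^2}} = x_v + s y_v - \frac{s^2}{2} \|y_v\|^2 x_v + O(s^3).
$$
The function $s \mapsto \sum_{uv \in E} \ip{x_u(s)}{x_v(s)}$ has a minimum at $s = 0$, so the coefficient of $s^2$ in its expansion is nonnegative. That is,
\begin{equation}\label{eq:second}
\sum_{uv \in E} \Big( 2\ip{y_u}{y_v} - \gamma_{uv} \left( \|y_u\|^2 + \|y_v\|^2 \right) \Big) \ge 0.
\end{equation}

Let $\xi_1, \xi_2, \xi_3$ be an orthonormal basis of $\R^3$, and set $y_v^j = f(v) \left( \xi_j - \ip{\xi_j}{x_v} x_v \right)$, which is orthogonal to $x_v$. For all vertices $u$ and $v$, we have that
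\begin{align*}
\sum_{j=1}^3 \ip{y_u^j}{y_v^j} &= f(u) f(v) \sum_{j=1}^3 \Big( 1 - \ip{\xi_j}{x_u}^2 - \ip{\xi_j}{x_v}^2 + \gamma_{uv} \ip{\xi_j}{x_u} \ip{\xi_j}{x_v} \Big)\\
&= f(u) f(v) \left( 1 + \gamma_{uv}^2 \right).
\end{align*}
In particular, $\sum_j \|y_v^j\|^2 = 2 f(v)^2$. Adding the three instances of~(\ref{eq:second}) gives
$$
\sum_{uv \in E} \Big( 2 f(u) f(v) \left( 1 + \gamma_{uv}^2 \right) - 2\gamma_{uv} \left( f(u)^2 + f(v)^2 \right) \Big) \ge 0.
$$
After substituting $2f(u)f(v) = (f(u)+f(v))^2 - f(u)^2 - f(v)^2$, this becomes
$$
\sum_{uv \in E} (1 + \gamma_{uv})^2 \left( f(u)^2 + f(v)^2 \right) \le \sum_{uv \in E} \left( 1 + \gamma_{uv}^2 \right) (f(u) + f(v))^2.
$$
The right side is at most $2Q(f)$, since $\size{\gamma_{uv}} \le 1$.
\end{proof}

\begin{theorem}\label{colouring}
The vertices of $G$ can be split into eight classes so that each vertex $v$ has at most $2c(v)$ neighbours in its own class. Consequently, for every positive integer $K$, the vertices with $c(v) < K$ induce a subgraph with chromatic number at most $16K$.
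\end{theorem}

\begin{proof}
Take the vectors from Lemma~\ref{stability}, and classify each vertex $v$ according to which of the three coordinates of $x_v$ are negative. If $u$ and $v$ lie in the same class, then $\ip{x_u}{x_v} \ge 0$. Fix $v$, and choose $f$ with $f(v) = 1$ and $Q(f) = c(v)$. Retaining only the edges at $v$ in Lemma~\ref{stability}, we find that
$$
\sum_{u \,:\, uv \in E} \left( 1 + \ip{x_u}{x_v} \right)^2 \le 2c(v).
$$
Every neighbour in the class of $v$ contributes at least 1 to this sum, which proves the first statement. Within one class, the vertices with $c(v) < K$ therefore induce a graph of maximum degree at most $2K-1$, which can be coloured greedily with $2K$ colours. Using separate colours for the eight classes proves the second statement.
\end{proof}

The two halves now fit together.

\begin{proof}[Proof of Theorem~\ref{main1}]
Automorphisms preserve odd conductance, so $c(v)$ has the same value at every vertex. If this value were less than $130b$, then Theorem~\ref{colouring} would give $\chi(G) \le 16 \cdot 130b = 2080b$. Hence, it is at least $130b$, and Maker wins by Corollary~\ref{uniform}.
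\end{proof}

Weaker forms of symmetry are enough. A graph is \emph{walk-regular} if, for each $\ell$, the number of closed walks of length $\ell$ starting at a vertex does not depend on the vertex. This class contains all distance-regular graphs, including those with no non-trivial automorphisms.

\begin{corollary}\label{extensions}
Maker wins the $(1:b)$ odd cycle game on $G$, even if Breaker starts, in each of the following cases:
\begin{itemize}
\item [(i)] $G$ is walk-regular and $\chi(G) > 2080\,b$;
\item [(ii)] the automorphism group of $G$ has at most $r$ vertex orbits and $\chi(G) > 2080\,rb$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), note that $G$ is regular, say of degree $d$. Thus, $Q$ has matrix $L = dI + A$, where $A$ is the adjacency matrix. Some vertex lies on an odd closed walk, so all vertices do, and no component is bipartite. It follows that $L$ is positive definite and $c(v) = 1/(L^{-1})_{vv}$. The matrix $L^{-1}$ is a polynomial in $A$, so its diagonal is constant. Hence, $c$ is constant, and we conclude as in the proof of Theorem~\ref{main1}.

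For (ii), we use induction on $r$; the case $r=1$ is Theorem~\ref{main1}. Let $S$ be the set of vertices with $c(v) < 130b$. If $S$ is empty, then Corollary~\ref{uniform} applies. Otherwise, $S$ is a nonempty union of orbits, so $G-S$ has at most $r-1$ orbits. Theorem~\ref{colouring} gives $\chi(G-S) > 2080(r-1)b$, and so Maker wins on $G-S$.
\end{proof}

\section{Dense Graphs}\label{dense}

A dense graph may become bipartite after deleting only a few edges, and then all of its odd conductances are small. In that situation Maker uses her first move to claim one of those few edges, as in~\cite{FGK}. Afterwards she needs only to join its two ends, and Theorem~\ref{rigid} lets her do so without building a spanning tree.

For $f : V \to \R$, let
$$
D_G(f) = \sum_{uv \in E} (f(u) - f(v))^2.
$$
Regard a connected graph $G$ as an electrical network with a unit resistor on each edge, and let $R(G)$ be the largest effective resistance between two of its vertices. By the Dirichlet principle, for all $f$ and all vertices $u$ and $v$,
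\begin{equation}\label{eq:dirichlet}
(f(u) - f(v))^2 \le R(G) \, D_G(f).
\end{equation}

\begin{theorem}\label{resistance}
If $G$ is a connected non-bipartite graph with $R(G) \le 1/(520b)$, then Maker wins the $(1:b)$ odd cycle game on $G$.
\end{theorem}

\begin{proof}
Let $K = 130b$, so that $R(G) \le 1/(4K)$. By Corollary~\ref{uniform}, we may assume that there are a vertex $w$ and a function $f$ with $f(w) = 1$ and $Q_G(f) < K$. The triangle inequality gives $D_G(\size{f}) \le Q_G(f) < K$. By~(\ref{eq:dirichlet}), the values of $\size{f}$ differ from $\size{f(w)}$ by at most $1/2$, so $\size{f(v)} \ge 1/2$ for all $v$.

Let $\sigma(v)$ be the sign of $f(v)$, and let $N$ be the set of edges $uv$ with $\sigma(u) = \sigma(v)$. Each edge of $N$ contributes at least 1 to $Q_G(f)$, so $\size{N} < K$. On the other hand, $N$ is nonempty because $G$ is not bipartite. Let $H = (V, E \setminus N)$. Applying~(\ref{eq:dirichlet}) to each edge of $N$ shows that, for every $g : V \to \R$,
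$$
D_H(g) \ge \big( 1 - \size{N} R(G) \big) D_G(g) \ge \frac34 D_G(g).
$$
Since $\sigma$ is a proper 2-colouring of $H$, we have that $Q_H(g) = D_H(\sigma g)$. A further application of~(\ref{eq:dirichlet}) now yields, for all $g$, $u$, and $v$,
\begin{equation}\label{eq:H}
Q_H(g) \ge 3K \big( \sigma(u) g(u) - \sigma(v) g(v) \big)^2.
\end{equation}

On her first turn, Maker claims an edge $xy \in N$. Let $\tau_0$ be the signing with domain $\{x,y\}$ given by $\tau_0(x) = 1$ and $\tau_0(y) = -1$. Since $\sigma(x) = \sigma(y)$, inequality~(\ref{eq:H}) shows that $Q_H(g) \ge 12K$ whenever $g$ extends $\tau_0$. It also shows that $Q_H(g) \ge 3K g(v)^2$ whenever $g(x) = 0$. Thus, $\tau_0$ is a $K$-rigid signing of $H$.

Maker now follows Theorem~\ref{rigid} on $H$, with Breaker moving first, and obtains a set $M \subseteq E(H)$. If $M \cup \{xy\}$ formed a bipartite graph, then one of its proper 2-colourings would extend $\tau_0$, contrary to the choice of $M$. Hence, her edges contain an odd cycle.
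\end{proof}

Since $R(K_n) = 2/n$, the order of the bound in Theorem~\ref{resistance} cannot be improved. To apply it to dense graphs we need two structural lemmas. For real $k > 0$, call a graph \emph{$k$-edge-connected} if it has at least two vertices and every edge cut contains at least $k$ edges.

\begin{lemma}\label{edge_connected}
If $H$ is a $k$-edge-connected graph with at most $n$ vertices, then $R(H) \le 18n/k^2$.
\end{lemma}

\begin{proof}
Let $R = R(H)$, and send a unit current between two vertices at effective resistance $R$. Let $f$ be the resulting potential, normalized to take values in $[0,R]$. The current along an edge $xy$ is $\size{f(x) - f(y)}$, and it flows toward the end with the smaller potential. For $0 \le \theta < R$, the set $S_\theta = \{ x : f(x) > \theta \}$ contains the source but not the sink. Hence, the currents along the edges leaving $S_\theta$ are positive and sum to 1.

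We draw two conclusions. First, at least $k$ edges leave $S_\theta$, so one of them carries current at most $1/k$. Its end $x$ in $S_\theta$ satisfies $\theta < f(x) \le \theta + 1/k$. Second, every vertex $x$ satisfies
$$
\sum_{y \,:\, xy \in E(H)} \size{f(x) - f(y)} \le 2.
$$
Indeed, the edges from $x$ to vertices of smaller potential, if there are any, all leave a single set of the form $S_{\theta'}$, and the same holds for the edges to $x$ from vertices of larger potential. Since $x$ has at least $k$ neighbours, at least $k/2$ of them have potential within $4/k$ of $f(x)$.

Together, these facts show that for each $\theta \in [0,R)$, at least $k/2$ vertices have potential in the interval $(\theta - 4/k, \theta + 5/k]$. Letting $\theta$ range over the multiples of $9/k$ in $[0,R)$ gives at least $Rk/9$ pairwise disjoint intervals. Therefore, $(Rk/9)(k/2) \le n$.
\end{proof}

The last lemma follows from the familiar procedure of splitting a graph along small cuts. It takes the place of the partition into highly vertex-connected pieces from~\cite{BFKM} that is used in~\cite{FGK}.

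\begin{lemma}\label{partition}
If $G$ has $n$ vertices, minimum degree at least $d > 0$, and $\chi(G) > 12n/d$, then $G$ has a non-bipartite $(d/4)$-edge-connected subgraph.
\end{lemma}

\begin{proof}
Let $k = d/4$. Begin with the partition of $V$ that has a single part. As long as the graph induced by some part has an edge cut with fewer than $k$ edges, split that part in two along the cut. Suppose that the final partition has $s$ parts with one vertex and $m$ larger parts. Each larger part induces a $k$-edge-connected graph, and so has more than $k$ vertices. Thus, $m \le n/k$.

There were $s+m-1$ splits, so at most $k(s+m-1)$ edges join different parts. Counting the ends of these edges at the one-vertex parts gives
$$sd \le 2k(s+m-1) < \frac{d(s+m)}{2},$$
and hence $s < m$. If every part induced a bipartite graph, then we would have that $\chi(G) \le s + 2m < 3m \le 12n/d$, a contradiction.
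\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{partition} with $d = \delta n$, the graph $G$ has a non-bipartite $(\delta n/4)$-edge-connected subgraph $H$. Lemma~\ref{edge_connected} gives $R(H) \le 288/(\delta^2 n)$. Since $520 \cdot 288 < 150000$, the assumption on $b$ implies that $R(H) \le 1/(520b)$. By Theorem~\ref{resistance}, Maker wins on $H$, and therefore on $G$.
\end{proof}

We finish by describing what is still missing for arbitrary graphs. By Theorem~\ref{colouring}, every graph with large chromatic number has a vertex of large odd conductance, and symmetry was needed only to pass from one such vertex to all of them. A single vertex is not enough for Maker. If many triangles share one vertex and are otherwise disjoint, then that vertex has large odd conductance, but Breaker wins by always replying in the triangle where Maker has just played. By Corollary~\ref{uniform}, the edge version of the question of Duffus, {\L}uczak, and R\"odl would be answered by the following statement, which does not mention games: for every $K$, each graph with sufficiently large chromatic number has a subgraph in which all odd conductances, computed in that subgraph, are at least $K$. We do not know whether this is true. Our arguments also do not cover the version of the game in which the players claim vertices.

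\end{document}
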